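\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{titlesec}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{An Elementary Construction of Hemisystems\\ of $H(3,p^2)$, $p=1+4a^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

A \textit{hemisystem} of the Hermitian surface $H(3,q^2)$, $q$ odd, is a set of generators containing exactly half of the $q+1$ generators through each point. The notion goes back to B. Segre \cite{Segre}, who gave an example for $q=3$. In 2005 A. Cossidente and T. Penttila \cite{CP} obtained one for every odd $q$. Other families are due to J. Bamberg, M. Giudici and G. Royle \cite{BGR}, to A. Cossidente and F. Pavese \cite{CPa}, and, by means of Gauss sums, to J. Bamberg, M. Lee, K. Momihara and Q. Xiang \cite{BLMX}.

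Using maximal curves, G. Korchm\'aros, G. P. Nagy and P. Speziali \cite{KNS} found hemisystems for the primes $p=1+4a^2$ with $a$ even. The case of odd $a$ was settled by V. Pallozzi Lavorante and V. Smaldore \cite{PLS}, and it appears as the main result in Smaldore's thesis \cite[Theorem 2.7.1]{Thesis}. The purpose of this paper is a short proof which covers both cases at once.

\begin{main}\label{main}
Let $p=1+4a^2$ be a prime, with $a$ an integer. Then $H(3,p^2)$ has a hemisystem whose stabilizer in $PGU(4,p)$ contains a subgroup isomorphic to $PSL(2,p)\times C_{\frac{p+1}{2}}$.
\end{main}

The proofs in \cite{KNS,PLS,Thesis} rest on the Natural Embedding Theorem for maximal curves and on an analysis of group orbits on generators. One type of point then requires a long computation, which depends on $p$ modulo $8$ or $16$ and leads to the number of points of the elliptic curve $Y^2=X^3-X$. None of these steps is needed here. Besides the basic geometry of $H(3,q^2)$, we only assume that a prime is a sum of two squares in at most one way.

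We look for a function on the generators with values $\pm1$ and with sum zero at every point. The generators are labelled by vectors $x\in F_{q^2}^3$, and the new ingredient is the function $\psi(x\cdot x)$, where $\psi$ is a character of order $4$. It replaces the orbit analysis. Moreover, at the difficult points $x\cdot x$ varies linearly, so that the sum to be evaluated is a classical Eisenstein sum.

Two ideas come from \cite{KNS}. The first is to dispose of a point by a collineation which fixes it and interchanges two sets of generators \cite[Proposition 4.2]{KNS}. The second is the use of imaginary chords of the two Fuhrmann-Torres curves. Section \ref{sec3} is an elementary version of that part of their work \cite[Lemma 3.4, Proposition 4.1, Lemma 5.1]{KNS}, proved directly.

The plan of the paper is the following.
\begin{itemize}
\item Section \ref{sec1} fixes the notation and labels the generators.
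\item Sections \ref{sec2} and \ref{sec3} each provide a function with sum zero at every point, for all prime powers $q\equiv1\pmod4$.
\item In Section \ref{sec4} the two functions are combined to prove Theorem \ref{main}. The first one alone also gives hemisystems for the primes $a^2+(a+1)^2$.
\end{itemize}

\section{Preliminary results}\label{sec1}

Throughout, $q\equiv1\pmod 4$ and $m=\frac{q+1}{2}$. Thus $m\geq3$ is odd and $-1$ is a square in $F_q$. We write $\bar z=z^q$, also coordinatewise for vectors, and $T(z)=z+\bar z$ for the trace from $F_{q^2}$ to $F_q$.

On $F_{q^2}^3$ we use the bilinear dot product $x\cdot y=\sum x_iy_i$, to which the word \textit{orthogonal} and the symbol $\perp$ always refer. It is non-degenerate, so its totally isotropic subspaces have dimension at most $1$. The usual cross product satisfies
\begin{equation}\label{triple}
w\times(y\times x)=(w\cdot x)y-(w\cdot y)x,
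\end{equation}
and $Ry\times Rx=R(y\times x)$ for $R\in SO(3,q)$.

\subsection{The Hermitian surface $H(3,q^2)$}

Points of $PG(3,q^2)$ are written as $(u,y)$, with $u\in F_{q^2}$ and $y\in F_{q^2}^3$. The surface $H(3,q^2)$ is defined by the Hermitian form
$$h\big((u,y),(u',y')\big)=u\bar u'+y\cdot\bar y',$$
and its \textit{generators} are the lines on which $h$ vanishes identically. We recall some standard facts, see \cite{Segre} or \cite[Chapter 19]{Hirschfeld}. There are $(q+1)(q^3+1)$ generators, and the plane $u=0$ contains $q^3+1$ points of the surface. Each point $P$ of the surface is on $q+1$ generators. They lie in the tangent plane $h(-,P)=0$, and on this plane the equation of the surface is the product of their $q+1$ linear equations.

\begin{defn}
A complex function $f$ on the generators is \textit{balanced at} a point $P\in H(3,q^2)$ if $\sum_{\ell\ni P}f(\ell)=0$. It is \textit{balanced} if this holds at every point.
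\end{defn}

If $f$ is balanced with values $\pm1$, then $f^{-1}(1)$ is a hemisystem. Note also that $f$ is balanced at $P$ whenever some element of $PGU(4,q)$ fixes $P$ and changes $f$ into $-f$.

\subsection{Generators and automorphisms}

Let $V=\{x\in F_{q^2}^3\setminus\{0\}\mid x\cdot\bar x=0\}$, and for $x\in V$ put
$$\ell_x=\{(u,y)\mid y\times x=u\bar x\}.$$
The next lemma is an explicit form of the Klein correspondence between the generators of $H(3,q^2)$ and the points of $Q^-(5,q)$.

\begin{lem}\label{gen}
Each $\ell_x$ is a generator. It meets the plane $u=0$ only in $(0,x)$, and $(u,y)\mapsto y$ maps it bijectively onto $\bar x^\perp$. Every generator is of the form $\ell_x$, with $x$ unique up to a factor in $F_q^*$.
\end{lem}

\begin{proof}
The map $y\mapsto y\times x$ has kernel $\langle x\rangle$ and image $x^\perp$, which contains $\bar x$. Hence $\ell_x$ is spanned by $(0,x)$ and a vector $(1,y)$ with $y\times x=\bar x$. In particular $x,y$ is a basis of $\bar x^\perp$. Conjugating and using \eqref{triple}, we get
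$$x=\bar y\times\bar x=\bar y\times(y\times x)=-(y\cdot\bar y)x.$$
So $1+y\cdot\bar y=0$, and $h$ vanishes on $\ell_x$. If $\ell_{x'}=\ell_x$, then $x'=\lambda x$ for some $\lambda$, and $(1,y)\in\ell_{\lambda x}$ holds exactly when $\lambda=\bar\lambda$. We have therefore found $|V|/(q-1)=(q+1)(q^3+1)$ generators, that is, all of them.
\end{proof}

The collineations
$$\gamma_{R,\zeta}:(u,y)\mapsto(\zeta u,Ry),\qquad R\in SO(3,q),\quad \zeta^{q+1}=1,$$
form a subgroup $SO(3,q)\times C_{q+1}$ of $PGU(4,q)$, since $I$ is the only scalar matrix in $SO(3,q)$. Writing $\zeta=\lambda^{1-q}$ with $\lambda\in F_{q^2}^*$, the definition of $\ell_x$ gives
\begin{equation}\label{action}
\gamma_{R,\zeta}(\ell_x)=\ell_{\lambda Rx}.
\end{equation}
We regard $\zeta^m=\pm1$ as an integer. It equals $1$ exactly when $\lambda$ is a square in $F_{q^2}$, and it equals $-1$ for $\zeta=-1$.

\section{A balanced function arising from a quartic character}\label{sec2}

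Fix a primitive element $\xi$ of $F_{q^2}$, and let $\psi$ be the character of $F_{q^2}^*$ with $\psi(\xi)=i$. It takes the values $\pm1$ on squares and $\pm i$ on non-squares. As $\psi(\xi^{q+1})=-1$, its restriction to $F_q^*$ has order $2$. Consider the \textit{Eisenstein sum}
$$E=\sum_{T(z)=1}\psi(z)=\alpha+i\beta,\qquad \alpha,\beta\in\mathbb{Z}.$$
The following property is classical, see \cite{BE} for sums of this kind.

\begin{lem}\label{eis}
$\alpha^2+\beta^2=q$, and $\alpha$ is odd.
\end{lem}

\begin{proof}
We have $|E|^2=\sum_{r\neq0} n_r\psi(r)$, where $n_r$ is the number of $z$ with $T(z)=T(rz)=1$. Clearly $n_1=q$, and $n_r=0$ for the other $r\in F_q^*$. For $r\notin F_q$ the two $F_q$-linear equations are independent, so $n_r=1$. Since $\psi$ sums to zero on both $F_{q^2}^*$ and $F_q^*$, we get $|E|^2=q$.

The non-zero elements of trace $0$ form the coset $\xi^mF_q^*$, which consists of non-squares. Hence each of the $m$ cosets of $F_q^*$ consisting of squares contains exactly one element of trace $1$. So $\alpha$ is a sum of $m$ terms $\pm1$, and $m$ is odd.
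\end{proof}

If $x\in V$ and $x\cdot x=0$, then $\langle x,\bar x\rangle$ is totally isotropic, so $\bar x\in\langle x\rangle$. Hence $x=\lambda e$ with $e\in F_q^3$, and $\lambda$ is unique up to a factor in $F_q^*$.

\begin{defn}
For $x\in V$ put
$$\Phi(\ell_x)=\begin{cases}
\psi(x\cdot x) & \mbox{if } x\cdot x\neq0,\\
-\psi(\lambda^2)E & \mbox{if } x\cdot x=0 \mbox{ and } x=\lambda e,\ e\in F_q^3.
\end{cases}$$
\end{defn}

This is well defined, because $\psi$ is trivial on the squares of $F_q^*$. In both cases $\Phi(\ell_{\lambda Rx})=\psi(\lambda^2)\Phi(\ell_x)$ for all $\lambda\in F_{q^2}^*$ and $R\in SO(3,q)$. By \eqref{action}, this means that
\begin{equation}\label{invPhi}
\Phi\circ\gamma_{R,\zeta}=\zeta^m\,\Phi.
\end{equation}

\begin{prop}\label{Phi}
$\Phi$ is balanced.
\end{prop}

\begin{proof}
By \eqref{invPhi}, $\Phi$ is balanced at every point fixed by some $\gamma_{R,-1}$. This covers the points $(0,y)$, with $R=I$. It also covers $(1,y)$ if $y$ is orthogonal to some $w\in F_q^3$ with $w\cdot w\neq0$: take $R$ fixing $w$ and acting as $-1$ on $w^\perp$.

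Let $P=(1,y)$ be any other point of the surface. The condition $w\cdot y=0$ imposes two $F_q$-linear equations on $w\in F_q^3$. Its solutions form a non-zero subspace, which is now totally isotropic. Thus
\begin{equation}\label{rational}
y^\perp\cap F_q^3=F_qe,\qquad e\neq0,\quad e\cdot e=0.
\end{equation}
The line joining $P$ and $(0,e)$ is a generator, so it is some $\ell_{\lambda e}$. By \eqref{action} and \eqref{invPhi}, after applying a suitable $\gamma_{I,\zeta}$, which only rescales $y$, we may assume that it is $\ell_e$.

The $q+1$ generators through $P$ are labelled by the non-zero vectors of the $F_q$-space $W=\{x\mid y\times x=\bar x\}\subseteq V\cup\{0\}$. So $W$ has an $F_q$-basis $e,x$, and these generators are $\ell_e$ and $\ell_{x+\rho e}$, $\rho\in F_q$. Here $x\notin\langle e\rangle=F_{q^2}e$, since $\lambda e\in W$ forces $\lambda=\bar\lambda$. Put $b=x+\bar x\in F_q^3$. From $x,x+e\in V$ we get
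\begin{equation}\label{traces}
T(x\cdot x)=b\cdot b,\qquad T(x\cdot e)=b\cdot e=0.
\end{equation}
We need two observations.
\begin{enumerate}
\item \textit{$b\cdot b$ is a non-zero square of $F_q$.} Write $x=x_1+\xi x_2$ with $x_1,x_2\in F_q^3$. If $b\in\langle e\rangle$, then $y$ is orthogonal to $\bar x=y\times x$ and to $x=b-\bar x$, hence to $x_1$ and $x_2$. By \eqref{rational} this gives $x\in\langle e\rangle$, a contradiction. So $b,e$ is a basis of $e^\perp$, and $b\times e=\mu e$ with $\mu\in F_q^*$. By \eqref{triple}, $\mu^2e=b\times(b\times e)=-(b\cdot b)e$, and $-1$ is a square.
\item \textit{$x\cdot e\neq0$.} Otherwise $x=\nu b+\nu'e$, and $0=x\cdot\bar x=\nu^{q+1}\,b\cdot b$ again gives $x\in\langle e\rangle$.
\end{enumerate}
By \eqref{traces} and the second observation, as $\rho$ runs over $F_q$,
$$(x+\rho e)\cdot(x+\rho e)=x\cdot x+2\rho\,(x\cdot e)$$
runs over the $q$ elements of trace $b\cdot b$. By the first observation, division by $b\cdot b$ turns these into the elements of trace $1$ without changing $\psi$. Therefore $\sum_{\rho}\Phi(\ell_{x+\rho e})=E=-\Phi(\ell_e)$.
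\end{proof}

\section{A balanced function arising from a quadratic cone}\label{sec3}

The real part of $\Phi(\ell_x)$ vanishes when $x\cdot x$ is a non-square. We now construct a balanced function supported on exactly these generators.

Let $\mathcal{K}$ be the cone $y\cdot y=0$, whose vertex $(1,0)$ is not on the surface. Points of $\mathcal{K}$ are taken over the algebraic closure of $F_q$, where the bar still denotes the $q$-th power. Choose $j\in F_q$ and $\kappa\in F_{q^2}$ with $j^2=-1$ and $\kappa^{q+1}=2$. For $s=(s_0,s_1)$ and $t=(t_0,t_1)$ put
$$[s,t]=s_0t_1-s_1t_0,\qquad c(s)=\big(s_0^2-s_1^2,\ j(s_0^2+s_1^2),\ 2s_0s_1\big).$$
Then $c(s)\cdot c(t)=-2[s,t]^2$, and $c$ is the usual parametrization of the conic $y\cdot y=0$. So the points of $\mathcal{K}$ other than the vertex are the points $Q(u,s)=(\kappa u,c(s))$, $s\neq0$, where $(u,s)$ is determined up to the substitution $(u,s)\mapsto(\lambda^2u,\lambda s)$. Moreover,
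\begin{equation}\label{hcone}
h\big(Q(u,s),Q(v,t)\big)=2\big(u\bar v-[s,\bar t\,]^2\big).
\end{equation}
In particular, $Q(u,s)$ satisfies the equation of the surface if and only if
\begin{equation}\label{sign}
u^m=\pm[s,\bar s].
\end{equation}
These are the equations of the two Fuhrmann-Torres curves used in \cite{KNS}.

\begin{defn}
The \textit{sign} of such a point is the sign $\pm1$ occurring in \eqref{sign} if $u\neq0$, and it is $0$ if $u=0$. A generator $\ell$ meets $\mathcal{K}$ in two points, counted with multiplicity, and $\tau(\ell)$ denotes half the sum of their signs.
\end{defn}

The sign is well defined, since the above substitution multiplies both sides of \eqref{sign} by $\lambda^{q+1}$.

\begin{lem}\label{support}
If $x\cdot x$ is a non-square of $F_{q^2}$, then $\tau(\ell_x)=\pm1$. Otherwise $\tau(\ell_x)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{gen}, the points of $\ell_x\cap\mathcal{K}$ correspond to those of the conic $y\cdot y=0$ on the line $\bar x^\perp$. If $x\cdot x=0$, this line is the tangent at $x$, and the only point of $\ell_x\cap\mathcal{K}$ is $(0,x)$, of sign $0$.

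Let $x\cdot x\neq0$. Then $(0,x)\notin\mathcal{K}$, so both signs are non-zero. The dot product on $\bar x^\perp$ has discriminant $\bar x\cdot\bar x=(x\cdot x)^q$, up to squares. As $-1$ is a square, the two points are distinct, and they are defined over $F_{q^2}$ exactly when $x\cdot x$ is a square. If $x\cdot x$ is a non-square, they are interchanged by $z\mapsto z^{q^2}$, so their signs agree.

If $x\cdot x$ is a square, write them as $Q(u,s)$ and $Q(v,t)$ with $u,v,s,t$ over $F_{q^2}$ and $[s,t]\neq0$. By \eqref{hcone}, $u\bar v=[s,\bar t\,]^2$. If the signs agreed, raising this to the $m$-th power would give $[s,\bar s][\bar t,t]=[s,\bar t\,][\bar s,t]$. But the Pl\"ucker relation reads
$$[s,\bar t\,][\bar s,t]-[s,\bar s][\bar t,t]=[s,t][\bar s,\bar t\,]=[s,t]^{q+1}\neq0.$$
Hence the signs are opposite.
\end{proof}

The coordinates of $c$ form a basis of the binary quadratic forms over $F_q$. So each $g\in SL(2,q)$ determines a matrix $R_g$ over $F_q$ with $c(gs)=R_gc(s)$. It has determinant $(\det g)^3=1$, and it preserves the dot product because $[gs,gt]=[s,t]$. Thus $g\mapsto R_g$ is a homomorphism into $SO(3,q)$, with kernel $\{\pm I\}$. Since $\gamma_{R_g,\zeta}$ sends $Q(u,s)$ to $Q(\zeta u,gs)$, Equation \eqref{sign} shows that
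\begin{equation}\label{invtau}
\tau\circ\gamma_{R_g,\zeta}=\zeta^m\,\tau.
\end{equation}

\begin{prop}\label{tau}
$\tau$ is balanced.
\end{prop}

\begin{proof}
The points $(0,y)$ are fixed by $\gamma_{I,-1}$, so by \eqref{invtau} we may assume $P=(1,y)$. The tangent plane at $P$ meets $\mathcal{K}$ in the conic parametrized by $Q(A(s),s)$, where $A(s)=-\kappa^{-1}c(s)\cdot\bar y$ is a binary quadratic form. Put $D(s)=[s,\bar s]=s_0s_1^q-s_1s_0^q$. On the tangent plane, the equation of the surface is the product of the equations of the generators through $P$. Substituting the parametrization, we obtain
$$(A^m-D)(A^m+D)=\prod_{\ell\ni P}B_\ell,$$
where $B_\ell$ is a binary quadratic form whose zeros give the points of $\ell\cap\mathcal{K}$. So $2\sum_{\ell\ni P}\tau(\ell)$ is the sum of the signs at the zeros of the left-hand side, counted with multiplicity on the projective line.

Each of the forms $A^m\mp D$ has $q+1$ zeros. Those of sign $0$ are the common zeros of $A$ and $D$, say $k$ in number. They are simple zeros of both forms, because $D$ has only simple zeros and $m>1$. The other $q+1-k$ zeros of $A^m-D$ have sign $1$, and the other $q+1-k$ zeros of $A^m+D$ have sign $-1$. The sum is therefore $0$.
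\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Let $q=p=1+4a^2$. By Lemma \ref{eis}, $p=\alpha^2+\beta^2$ with $\alpha$ odd. The representation of a prime as a sum of two squares is unique up to order and signs, so $\alpha=\pm1$. Consider
$$f=\operatorname{Re}\Phi+\tau.$$
The definition of $\Phi$ and Lemma \ref{support} give the values in Table \ref{values}, which show that $f=\pm1$ on every generator.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$x\cdot x$ & zero & non-zero square & non-square\\ \hline
$\operatorname{Re}\Phi(\ell_x)$ & $\pm\alpha$ & $\pm1$ & $0$\\ \hline
$\tau(\ell_x)$ & $0$ & $0$ & $\pm1$\\ \hline
\end{tabular}
\caption{\footnotesize{Values of the two summands of $f$.}}
\label{values}
\end{table}

By Propositions \ref{Phi} and \ref{tau}, $f$ is balanced, so $f^{-1}(1)$ is a hemisystem. By \eqref{invPhi} and \eqref{invtau}, it is preserved by
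$$\{\gamma_{R_g,\zeta}\mid g\in SL(2,p),\ \zeta^m=1\}\cong PSL(2,p)\times C_{\frac{p+1}{2}}.$$
This proves Theorem \ref{main}.\qed

\medskip
The imaginary part of $\Phi$ can take the place of $\tau$. This gives hemisystems for the primes $5,13,41,61,113,\ldots$ in the following statement, which we have not seen in the literature.

\begin{cor}\label{second}
Let $p=a^2+(a+1)^2$ be a prime, with $a$ an integer. Then $H(3,p^2)$ has a hemisystem whose stabilizer in $PGU(4,p)$ contains a subgroup isomorphic to $PGL(2,p)\times C_{\frac{p+1}{2}}$.
\end{cor}

\begin{proof}
Here $p\equiv1\pmod4$, and Lemma \ref{eis} shows as above that $|\alpha|$ and $|\beta|$ are consecutive integers. Choose $\delta=\pm1$ with $\alpha+\delta\beta=\pm1$. Then the balanced function $\operatorname{Re}\Phi+\delta\operatorname{Im}\Phi$ takes only the values $\pm1$. By \eqref{invPhi} it is invariant under $SO(3,p)\times C_m$, and $SO(3,p)\cong PGL(2,p)$.
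\end{proof}

\begin{prob}
Determine the full stabilizers of the hemisystems in Corollary \ref{second}.
\end{prob}

\end{document}
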